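\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\newcommand{\Var}{\mathrm{Var}}

\title{A short proof of confluence by a union lemma\\
for abstract reduction systems\\[1ex]
\large --- Non-$E$-overlapping TRSs with weakly shallow right-hand sides ---}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the theorem of Sakai, Ogawa
and Oyamaguchi that non-$E$-overlapping and weakly shallow term rewriting
systems (TRSs) are confluent. Their normalization procedure on finite graphs,
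its termination proof, and their preprocessing of collapsing rules are replaced
by one elementary lemma on unions of relations.

The proof needs only the right-hand sides of the rules to be weakly shallow,
which confirms an expectation of these authors. It also yields the graph form
of their theorem: every finite reduction graph extends to a finite, confluent,
and subterm-closed one.
\end{abstract}

\section{Introduction}

No algorithm decides whether a term rewriting system (TRS) is confluent, and
much of the subject therefore concerns sufficient conditions. What the absence
of overlaps guarantees depends on the kind of system.
\begin{itemize}
\item A non-overlapping TRS is confluent if it is terminating~\cite{KB70} or
  left-linear~\cite{Rosen73}, but not in general~\cite{Huet80}.
\item Without these assumptions, one usually asks the TRS to be
  \emph{non-$E$-overlapping}, which means that no overlap appears even after
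  conversions below the root, and restricts the shape of the rules. Strongly
  depth-preserving TRSs are an example~\cite{GOO96}.
\item Certain overlaps can be admitted when rewriting does not increase a
  suitable rank of terms, as for layered systems~\cite{LJO15}.
\end{itemize}
In the second approach, some restriction on the rules is necessary.

\begin{example}[Klop~\cite{Klop80}]
The TRS $\{d(x,x)\to b,\ f(x)\to d(x,f(x)),\ a\to f(a)\}$ is
non-$E$-overlapping. The term $a$ reduces both to the normal form $b$ and to
$f(b)$, but $f(b)$ does not reduce to $b$.
\end{example}

The second rule places a variable under a defined symbol that is not at the
root. Terms in which this does not happen are called \emph{weakly shallow}.
Sakai and Ogawa~\cite{SO10} introduced finite reduction graphs to prove
confluence of weakly non-overlapping, shallow, and non-collapsing TRSs. The
confluence of non-$E$-overlapping TRSs whose rules are weakly shallow on both
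sides was announced in~\cite{SOO14}, proved for non-collapsing TRSs
in~\cite{SOO15}, and proved in general by Sakai, Ogawa and
Oyamaguchi~\cite{SOO26}. We know of no other full proof.

This paper gives a simpler proof, and shows that
\begin{quote}
\emph{non-$E$-overlapping TRSs with weakly shallow right-hand sides are
confluent}
\end{quote}
(Theorem~\ref{thm:main}). Collapsing and non-linear rules are allowed. Dropping
the restriction on left-hand sides is proposed as future work
in~\cite[Section~10]{SOO26}. The statement on finite graphs from
which~\cite{SOO26} derives confluence is also obtained, for the same larger
class (Theorem~\ref{thm:finite}).

\paragraph*{Remarks.}
Several ingredients are taken from~\cite{SO10,SOO15,SOO26}: the bottom-up
construction by monotonic extensions, the closure under constructor contexts,
and the subterm-closed invariant. The hypotheses (a) and (b) of
Lemma~\ref{lem:union} are variants of their \emph{edge commutativity} and
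\emph{compatibility}. Lemma~\ref{lem:passive} is a case of their
\emph{hierarchical combination}. Lemma~\ref{lem:rules} adapts
\cite[Section~9.2]{SOO26}, where it is already remarked that the
non-$E$-overlapping property can replace weak shallowness of left-hand sides at
that point. Restoring a redex by joining the copies of a variable is a familiar
device, called equalization in~\cite{LJO15}. Treating proper subpatterns like
constructors is akin to the translations into constructor systems
in~\cite{Thatte85,KS16}.

Our contribution is Lemma~\ref{lem:union}, together with its use on collapsing
steps. Both theorems are proved from the definitions. Only the decidable
criterion in Corollary~\ref{cor:omega} relies on a cited result.

\paragraph*{Organization.}
Section~\ref{sec:overview} explains the idea. Section~\ref{sec:ars} proves the
union lemma, Section~\ref{sec:trs} prepares the operations on rewrite steps, and
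Section~\ref{sec:ws} proves the two theorems.

\section{Overview and intuition: Adding all top steps at once}
\label{sec:overview}

Suppose that a set $G$ of rewrite steps is known to be confluent. We want to
obtain a larger confluent set by performing the steps of $G$ in the arguments
of terms, and adding steps at the root, called top steps.

In~\cite{SOO26} this is done inside a finite graph. Each top edge has to be
moved to the end of its component, and moving one edge can spoil another.
Sections 3--6 of that paper develop this procedure and prove that it
terminates.

We add all top steps at once, and look at equivalence classes instead of terms.
Non-collapsing top steps that start in one class of inner steps all end in one
class of inner steps. They thus induce a deterministic relation on classes, and
a deterministic relation is confluent whether or not it terminates.

This fails for a collapsing rule such as $h(x)\to x$, since $h(s)$ and $h(t)$
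may be related by inner steps while $s$ and $t$ are not. However, $s$ and $t$ do
lie in one class of $G$, and $G$ is already confluent. We therefore use
\emph{two kinds of classes}, those of the new relation and those of $G$. The
union lemma shows that together they again carry a deterministic relation.

\section{Abstract reduction systems}\label{sec:ars}

\subsection{Notation and terminology}

An \emph{abstract reduction system} is a binary relation $A$ on a set. We write
$s\to_A t$ for $(s,t)\in A$, and $\to_A^*$ and $\leftrightarrow_A^*$ for the
reflexive transitive closure and the equivalence closure. If $s\to_A^*t$, then
$t$ is an \emph{$A$-reduct} of $s$. The \emph{$A$-class} $[s]_A$ is the class of
$s$ under $\leftrightarrow_A^*$.

The relation $A$ is \emph{confluent} if any two reducts of an element have a
common reduct. Equivalently, any finitely many elements of an $A$-class have a
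common reduct. It is \emph{deterministic} if each element has at most one
successor. Deterministic relations are clearly confluent. So is the union of an
increasing chain of confluent relations, since two finite reductions lie in one
member of the chain.

\subsection{The union lemma}

\begin{lemma}\label{lem:union}
Let $A,B,C$ be relations on a set such that $A$ and $B$ are confluent and
$B\subseteq A\cup C$. Assume that whenever $s\to_C s'$ and $s\to_A^* u$,
\begin{enumerate}
\item[(a)] $u\to_A^* v\to_C v'$ for some $v,v'$, and
\item[(b)] $u\to_C u'$ implies $s'\leftrightarrow_B^* u'$.
\end{enumerate}
Then $A\cup C$ is confluent.
\end{lemma}

\begin{proof}
Write $\to$ for $A\cup C$, which includes $B$. Take the $A$-classes and the
$B$-classes as nodes, regarding an $A$-class and a $B$-class as different nodes
even if they are equal as sets. Draw the arrows
\[
\begin{array}{ll}
{[s]_A}\Rightarrow[s']_B & \text{for each step } s\to_C s',\\[2pt]
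{[s]_B}\Rightarrow[s]_A  & \text{for each $s$ whose $B$-reducts all lie in } [s]_A.
\end{array}
\]

\noindent\textbf{Claim 1.}
\emph{The relation $\Rightarrow$ is deterministic, and if $N\Rightarrow N'$,
then every element of $N$ has a $\to$-reduct in $N'$.}

Let $s\to_C s'$ and $t\in[s]_A$. By confluence of $A$ and (a), $s$ and $t$ have
a common $A$-reduct $v$ with a step $v\to_C v'$. Then $t\to^*v'$, and
$v'\in[s']_B$ by (b). If also $t\to_C t'$, then (b) applied to $t$ gives
$[t']_B=[v']_B=[s']_B$.

Next, let all $B$-reducts of $s$ lie in $[s]_A$, and let $t\in[s]_B$. For a
common $B$-reduct $v$ of $s$ and $t$, we have $t\to^*v\in[s]_A$. If also all
$B$-reducts of $t$ lie in $[t]_A$, then $[t]_A=[v]_A=[s]_A$.

\medskip\noindent\textbf{Claim 2.}
\emph{For every $s$, we have $[s]_B\Rightarrow[s]_A$ or
$[s]_A\Rightarrow[s]_B$.}

If the former fails, some $B$-reduction from $s$ leaves $[s]_A$. Its first step
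$u\to_B u'$ that does so is not in $A$, and hence is in $C$. Thus
$[s]_A=[u]_A\Rightarrow[u']_B=[s]_B$.

\medskip
If $s\to_A t$, then $[s]_A=[t]_A$, and if $s\to_C t$, then
$[s]_A\Rightarrow[t]_B$. Hence, by Claim~2, $s\leftrightarrow^*t$ implies
$[s]_A\Leftrightarrow^*[t]_A$. Since $\Rightarrow$ is deterministic, these two
nodes have a common $\Rightarrow$-reduct $N$. By Claim~1, both $s$ and $t$ have
$\to$-reducts in $N$. These reducts are joinable, because $N$ is a class of one
of the confluent relations $A$ and $B$.
\end{proof}

\section{Term rewriting systems and their sets of steps}\label{sec:trs}

\subsection{Notation and terminology}

Terms are built from function symbols and a set $X$ of variables. We write
$t|_p$ for the subterm of $t$ at position $p$, and $\varepsilon$ for the root
position. The \emph{height} of a term is the greatest length of its positions.
A TRS $R$ is a finite set of rules $\ell\to r$ with $\ell\notin X$ and
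$\Var(r)\subseteq\Var(\ell)$. A rule is \emph{collapsing} if $r\in X$, and an
instance $\ell\sigma$ of a left-hand side is a \emph{redex}.

A \emph{step} is a pair $(s,t)$ with $s\to_R t$. The set $T$ of \emph{top steps}
consists of all pairs $(\ell\sigma,r\sigma)$ with $\ell\to r\in R$. We write
$T=T^{c}\cup T^{nc}$ according to whether the rule is collapsing. A step is
\emph{inner} if it can be performed at a position other than $\varepsilon$. A
step may be both top and inner; this does no harm below. We write $\approx$ for
the equivalence generated by all inner steps.

The TRS $R$ is \emph{non-$E$-overlapping} if, for all rules $\ell\to r$ and
$\ell'\to r'$, non-variable positions $p$ of $\ell$, and substitutions
$\sigma,\theta$, we have $(\ell|_p)\sigma\approx\ell'\theta$ only when
$p=\varepsilon$ and the two rules coincide up to renaming.

The root symbols of left-hand sides are \emph{defined}, and the other function
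symbols are \emph{constructors}. A term is \emph{weakly shallow} if each of its
proper subterms is a variable, is ground, or has a constructor at its root. The
TRS $R$ is \emph{right weakly-shallow} if all its right-hand sides are weakly
shallow, and \emph{weakly shallow} if its left-hand sides are so as well.

\subsection{Monotonic extension and passive closure}

\begin{definition}
A term $t$ is \emph{passive} if there is no redex $s$ with $s\approx t$.
\end{definition}

Passivity is invariant under $\approx$, and a passive term is not a redex. Every
term with a constructor at its root is passive, since $\approx$ preserves the
root symbol. If $R$ is non-$E$-overlapping, then every instance of a proper
non-variable subterm of a left-hand side is passive.

\begin{definition}
For a set $G$ of steps, let
\begin{align*}
M(G)&=\{(f(\dots,s,\dots),\,f(\dots,t,\dots))\mid s\to_G t\},\\
P(G)&=\{(u,v)\in M(G)\mid u\text{ is passive}\},
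\end{align*}
where $f$ is any function symbol and the other arguments are arbitrary and
unchanged. We call $G$ \emph{closed} if $G\subseteq T\cup M(G)$. We also put
\[
G^0=G,\qquad G^{k+1}=G\cup P(G^k),\qquad G^\infty=\bigcup_{k\ge0}G^k .
\]
\end{definition}

The operations $M$ and $P$ commute with unions, and so are monotone. Hence
$G^0\subseteq G^1\subseteq\cdots$ and $G^\infty=G\cup P(G^\infty)$.

\begin{proposition}\label{prop:mono}
If $G$ is confluent, then so are $M(G)$ and $P(G)$.
\end{proposition}

\begin{proof}
The $M(G)$-reducts of $f(s_1,\dots,s_n)$ are the terms $f(t_1,\dots,t_n)$ with
$s_i\to_G^*t_i$ for all $i$, and can be joined argument by argument. The
relation $P(G)$ is the restriction of $M(G)$ to the set of passive terms, which
no $M(G)$-step leaves.
\end{proof}

\begin{lemma}\label{lem:passive}
Let $B$ and $G$ be confluent sets of steps with $B\subseteq T\cup M(G)$. Then
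$B\cup P(G)$ is confluent.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:union} to $A=P(G)$, $B$, and the set $C$ of those $B$-steps
whose source is not passive. A $B$-step from a passive term is not in $T$, so it
is in $A$. Thus $A\cup C=B\cup P(G)$. The source of a $C$-step has no $A$-reduct
but itself, so (a) is trivial and (b) follows from $C\subseteq B$.
\end{proof}

\begin{corollary}\label{cor:closure}
Let $G$ be closed and confluent. Then every $G^k$ is confluent, and $G^\infty$
is closed and confluent with $P(G^\infty)\subseteq G^\infty$.
\end{corollary}

\begin{proof}
We have $G\subseteq T\cup M(G)\subseteq T\cup M(G^k)$. So confluence passes from
$G^k$ to $G^{k+1}$ by Lemma~\ref{lem:passive}, and then to the union of the
chain. The other claims follow from $G^\infty=G\cup P(G^\infty)$.
\end{proof}

\section{Non-$E$-overlapping and right weakly-shallow TRSs}\label{sec:ws}

Throughout this section, $R$ is non-$E$-overlapping and right weakly-shallow.

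\subsection{Adding the top steps}

\begin{lemma}\label{lem:rules}
Let $G$ be closed and confluent with $P(G)\subseteq G$, and put $I=M(G)$. Let
$\ell\to r\in R$ and $\ell\sigma\to_I^*u$.
\begin{enumerate}
\item There is a substitution $\theta$ with $u\to_I^*\ell\theta$.
\item No rule other than $\ell\to r$ applies at the root of $u$. If $u\to_T u'$,
  then $r\sigma\to_G^*u'$ when $r\in X$, and $r\sigma\to_I^*u'$ when
  $r\notin X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $P(G)\subseteq G\subseteq T\cup M(G)$,
\begin{equation}\label{eq:passive}
t\to_G t'\iff t\to_{M(G)}t'\qquad\text{for every passive term } t. \tag{$*$}
\end{equation}
Write $\ell=K[x_1,\dots,x_m]$, where the context $K$ contains no variables and
the variables $x_i$ need not be distinct. Let $U$ be the set of terms
$K[t_1,\dots,t_m]$ with $x_i\sigma\to_G^*t_i$ for all $i$.

Let $t=K[t_1,\dots,t_m]\in U$. For each non-variable position
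$p\ne\varepsilon$ of $\ell$, we have $t|_p\approx(\ell|_p)\sigma$, so $t|_p$ is
passive. By \eqref{eq:passive}, a $G$-step on $t|_p$ is the same thing as a
$G$-step on one of its arguments. Descending through $K$, we see that the
$I$-steps from $t$ are exactly the steps that rewrite one $t_i$ by $G$. In
particular, they stay in $U$. As $\ell\sigma\in U$, we obtain
$u=K[u_1,\dots,u_m]$ with $x_i\sigma\to_G^*u_i$ for all $i$.

(1) For $x\in\Var(\ell)$, the terms $u_i$ with $x_i=x$ are $G$-reducts of
$x\sigma$. Let $x\theta$ be a common $G$-reduct of them. The above description
of the $I$-steps on $U$ gives $u\to_I^*\ell\theta$.

(2) The first claim holds because $u\approx\ell\sigma$ and $R$ is
non-$E$-overlapping. So $u\to_T u'$ means $u=\ell\theta$ and $u'=r\theta$ for
some $\theta$. Then $x_i\theta=u_i$, and hence $x\sigma\to_G^*x\theta$ for all
$x\in\Var(\ell)$. This settles the case $r\in X$.

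For $r\notin X$, we show $w\sigma\to_G^*w\theta$ for each proper subterm $w$ of
$r$, by induction on $w$. This is clear if $w$ is a variable or ground.
Otherwise $w$ has a constructor at its root. The induction hypothesis gives
$w\sigma\to_{M(G)}^*w\theta$, all terms of this reduction are passive, and
\eqref{eq:passive} applies. Taking for $w$ the arguments of $r$, we conclude
$r\sigma\to_I^*r\theta$.
\end{proof}

\begin{lemma}\label{lem:top}
If $G$ is closed and confluent, then $T\cup M(G^\infty)$ is closed and
confluent, and includes $G$.
\end{lemma}

\begin{proof}
Put $I=M(G^\infty)$. By Corollary~\ref{cor:closure}, Lemma~\ref{lem:rules}
applies to $G^\infty$, and $G\subseteq G^\infty\subseteq T\cup I$. Hence
$I\subseteq M(T\cup I)$, so $T\cup I$ is closed. The relation $I$ is confluent
by Proposition~\ref{prop:mono}. We now use Lemma~\ref{lem:union} twice.
\begin{description}
\item[Non-collapsing steps.] Take $A=B=I$ and $C=T^{nc}$. Conditions (a) and (b)
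  follow from (1) and (2) of Lemma~\ref{lem:rules}. Thus $I\cup T^{nc}$ is
  confluent.
\item[Collapsing steps.] Take $A=I\cup T^{nc}$, $B=G^\infty$ and $C=T^c$, so
  that $B\subseteq T\cup I=A\cup C$. Let $s$ be the source of a $C$-step. By
  Lemma~\ref{lem:rules}(2), no $I$-reduct of $s$ admits a $T^{nc}$-step, so every
  $A$-reduct of $s$ is an $I$-reduct. Conditions (a) and (b) therefore follow
  again from (1) and (2). Thus $T\cup I$ is confluent.\qedhere
\end{description}
\end{proof}

\subsection{Confluence}

\begin{theorem}\label{thm:main}
Every non-$E$-overlapping and right weakly-shallow TRS is confluent. In
particular, this holds for every non-$E$-overlapping and weakly shallow TRS.
\end{theorem}

\begin{proof}
Let $G_0=\emptyset$ and $G_{n+1}=T\cup M(G_n^\infty)$. By Lemma~\ref{lem:top},
these sets form an increasing chain of closed and confluent relations. Since
$T\cup M(G_n)\subseteq G_{n+1}$, the set $G_n$ contains every step at a position
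of length less than $n$. Hence the union of the chain is $\to_R$.
\end{proof}

A TRS is \emph{non-$\omega$-overlapping} if it has no non-trivial overlap even
when unifiers may use infinite terms. This property is decidable. Mitsuhashi et
al.\ showed that a right weakly-shallow TRS with this property is
non-$E$-overlapping (\cite[Theorem~4.18]{MOM12}, as quoted
in~\cite[Section~9.3]{SOO26}). So the decidable criterion of~\cite{SOO26}
extends as well.

\begin{corollary}\label{cor:omega}
Every non-$\omega$-overlapping and right weakly-shallow TRS is confluent.
\end{corollary}

\begin{example}
The TRS
\[
\{\,d(f(g(x)),x)\to x,\quad f(h(x))\to d(g(x),h(x)),\quad a\to h(f(a))\,\}
\]
is collapsing and non-terminating, and is neither left-linear nor right-linear.
Its first left-hand side is not weakly shallow. It is confluent by
Corollary~\ref{cor:omega}, since the only candidate for an overlap, between
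$f(g(x))$ and $f(h(y))$, fails by a clash of symbols.
\end{example}

\subsection{Finite confluent $R$-graphs}

The proof of confluence is complete. We finally show that the same lemmas give
the finite graphs constructed in~\cite{SOO26}.

An \emph{$R$-graph} $\langle V,G\rangle$ consists of a set $V$ of terms and a
set $G$ of steps between them. It is \emph{subterm-closed} if $V$ is closed
under subterms and, for each edge $f(s_1,\dots,s_n)\to_G f(t_1,\dots,t_n)$ that
is not a top step, $s_i\ne t_i$ implies $s_i\to_G t_i$. The condition on edges
holds whenever $G$ is closed.

\begin{theorem}\label{thm:finite}
Let $R$ be non-$E$-overlapping and right weakly-shallow. Every finite $R$-graph
is included in a finite, confluent, and subterm-closed $R$-graph.
\end{theorem}

\begin{proof}
It suffices to include each finite set $S$ of steps in a finite, closed, and
confluent set of steps. As vertices we then take all subterms of the given
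vertices and of the endpoints of these steps.

We use induction on $n$ such that all steps of $S$ can be performed at positions
of length less than $n$. If $n=0$, then $S$ is empty and there is nothing to
prove. Otherwise $S\subseteq T\cup M(S')$ for a finite set $S'$ of steps at
positions of length less than $n-1$. The induction hypothesis gives a finite,
closed, and confluent $G\supseteq S'$. By Lemma~\ref{lem:top},
$H=T\cup M(G^\infty)$ is confluent and includes $S\cup G$.
\begin{description}
\item[Step 1. Joining.] For each $H$-class containing endpoints of $S\cup G$,
  choose a common $H$-reduct $z$ of these endpoints, and an $H$-reduction from
  each of them to $z$. Let $B\subseteq H$ consist of $S\cup G$ and the steps of
  the chosen reductions. Then $B$ is finite. It is confluent, because every
  endpoint of $B$ reduces in $B$ to the term $z$ of its $H$-class.
\item[Step 2. Closing.] Since $B$ is finite, $B\subseteq T\cup M(G^k)$ for some
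  $k$. The set $B'=B\cup P(G^k)$ is confluent by Corollary~\ref{cor:closure} and
  Lemma~\ref{lem:passive}. It is closed, because $B'\subseteq T\cup M(G^k)$ and
  $G^k\subseteq G\cup P(G^k)\subseteq B'$.
\item[Step 3. Restricting.] Let $h$ bound the heights of the endpoints of $B$.
  Let $W$ be the finite set of terms of height at most $h+k+1$ built from the
  function symbols and variables occurring in $B$. Since $G\subseteq B$, each
  $B'$-step applies a $B$-step at a position of length at most $k+1$. Hence no
  $B'$-step leaves $W$, and $B'\cap(W\times W)$ is confluent. This set is finite
  and includes $S$. It is closed, since $B'$ is closed and $W$ is closed under
  subterms.\qedhere
\end{description}
\end{proof}

\section{Conclusion}

This paper proved that non-$E$-overlapping and right weakly-shallow TRSs are
confluent. The proof applies one union lemma three times: to steps below passive
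terms, to non-collapsing top steps, and to collapsing top steps. It needs no
termination measure and no transformation of the TRS.

The shape of right-hand sides is used only in the last paragraph of the proof of
Lemma~\ref{lem:rules}. That paragraph needs just that all instances of their
proper subterms, other than variables and ground terms, are passive. It does not
cover right-linear rules in general, so the conjecture on non-$E$-overlapping
right-linear TRSs that motivates~\cite{SOO26} is not settled here.

\end{document}
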